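\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Surface diffusion with elasticity: a short proof]{A short proof of existence and
stability for the surface diffusion flow with elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
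We give short proofs of the two theorems of Fusco, Julin and Morini on the
three-dimensional surface diffusion flow with elasticity: short-time existence, uniqueness
and smoothing for $H^3$ initial data, and exponential stability of strictly stable
stationary sets. All the higher order bounds on the elastic term are deduced from one
constant coefficient estimate, by invariance under reparametrization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cavity in a stressed solid changes its shape as atoms migrate along its surface. If the
solid occupies $\Om\setminus F$, where $F\subset\subset\Om\subset\R^3$ is the cavity, the
usual model (see \cite{SMV}) is based on the energy
\[
\mathcal J(F)=\int_{\Om\setminus F}Q(E(u_F))\,dx+\Ha^2(\pa F).
\]
Here $u_F$ is the equilibrium displacement, $E(u_F)$ is its strain and $Q$ is a quadratic
energy density. The associated motion by surface diffusion is
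\begin{equation}\label{flow}
V_t=\Delta_{\pa F_t}\bigl(H_{F_t}-Q(E(u_{F_t}))\bigr)\qquad\text{on }\pa F_t,
\end{equation}
with $V_t$ the outer normal velocity and $H_{F_t}$ the sum of the principal curvatures.

Without elasticity, well-posedness is due to Escher, Mayer and Simonett \cite{EMS}, and the
stability of strictly stable periodic sets was proved in \cite{AFJM}. With elasticity, the
first existence results \cite{FFLM2,FFLM3} required a curvature regularization. Fusco, Julin
and Morini removed it, first in the plane \cite{FJM2} and then in space \cite{FJM3}. More
recently, solutions have been constructed by minimizing movements, in space without
elasticity \cite{CFJK} and in the plane with elasticity \cite{Kubin}.

We reprove here both main results of \cite{FJM3}. Theorem~\ref{thm:exist} gives short-time
existence and uniqueness, with bounds on all derivatives in terms of the $H^3$-norm of the
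initial datum. Theorem~\ref{thm:stab} gives global existence and exponential convergence
near a strictly stable stationary set. They contain Theorems 4.4 and 5.1 of \cite{FJM3}
(numbered as in the arXiv version), and no result of that paper is used.

Let us compare the arguments. The existence proof in \cite{FJM3}, which is the only one we
know of, has three parts. A first contraction solves the flow with a prescribed forcing
term. The elastic system is then differentiated arbitrarily many times in boundary charts,
and a further estimate is proved for the difference of two equilibria. A second contraction
finally identifies the forcing term with the elastic one.

We use no contraction argument for the flow and no higher order estimate for the elastic
system. We regard the boundary value of the elastic energy density as a function $\cQ(p)$ of
an arbitrary parametrization $p$ of $\pa F$. A Neumann series shows that $\cQ$ is analytic
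from a ball of $H^{5/2}$ to $H^{3/2}$. Since $u_F$ does not depend on the parametrization,
we have $\cQ(p\circ\varphi)=\cQ(p)\circ\varphi$ for diffeomorphisms $\varphi$ of the
reference surface. Differentiating this identity in $\varphi$ gives
\[
\|\cQ(p)\|_{H^{k+3/2}}\le C_k\|p\|_{H^{k+5/2}}
\]
for every $k$, on a ball which does not depend on $k$. Thus the elastic term enters
\eqref{flow} as a third order perturbation, and the Galerkin method applies directly.

The stability proof in \cite{FJM3} relies on an identity for the time derivative of the
dissipation, on the coercivity of the second variation at all sets close to the stationary
set $G$, and on a separate uniqueness result for stationary sets. We replace these by one
observation: near $G$, two solutions enclosing the same volumes approach each other
exponentially, as measured by the fixed quadratic form $\pa^2\mathcal J(G)$. Applied to a
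solution and its time translates, this gives convergence. Applied to two stationary sets, it
gives the uniqueness of the limit.

The underlying ideas have earlier sources. Gaining regularity from equivariance goes back to
Ebin and Marsden \cite{EM}; see \cite{Bruveris} for a general statement. Closest to our
method are the papers of G\"unther and Prokert \cite{GP} on viscous drops and of Prokert
\cite{Prokert} on general nonlocal motions of sphere-like surfaces. Between them they
already use analytic dependence on the domain, a chain rule coming from invariance, and
Galerkin approximations. Our contribution is to carry out this scheme for \eqref{flow} with
base space $H^{5/2}$, strictly below the regularity of the data. This allows for data which
are large in $H^3$ and yields the time weights of \cite{FJM3}, by the same induction as
there. Proving stability from the linearization at a non-isolated equilibrium is also a
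classical idea, see \cite{EMS,PSZ}. We prove all that we need of these ideas, and take for
granted only the textbook facts recalled in Section~\ref{sec:prelim}.

After those preliminaries, Section~\ref{sec:elastic} treats the elastic term,
Section~\ref{sec:exist} the existence theorem and Section~\ref{sec:stab} the stability
theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric preliminaries}

Let $\Om\subset\R^3$ be a bounded Lipschitz open set and let $G\subset\subset\Om$ be a fixed
smooth open set. We write $\Sigma=\pa G$, and denote by $\Gamma_1,\dots,\Gamma_m$ its
components, by $g$ its metric, by $\nu$ the outer normal, by $B_G$ the second fundamental
form and by $\iota:\Sigma\to\R^3$ the inclusion. The symbols $\nabla$, $\Div$, $\Delta$
refer to $\Sigma$, while $D$ is the derivative in $\R^3$. We omit the measures in integrals.
Unless otherwise stated, constants depend only on $G$, $\Om$, the elastic data and the order
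of differentiation involved.

We set $\Lambda=(1-\Delta)^{1/2}$ and give $H^s=H^s(\Sigma)$, $s\in\R$, the scalar product
$(f_1,f_2)_s=\int_\Sigma\Lambda^sf_1\,\Lambda^sf_2$ and the norm $\|\cdot\|_s$. Vectors and
tensors are measured through their Cartesian components. We use the following standard
facts (see \cite{McLean,Taylor}). First,
\begin{equation}\label{interp}
\|f\|_{(1-\theta)r+\theta s}\le\|f\|_r^{1-\theta}\|f\|_s^\theta\qquad(0\le\theta\le1).
\end{equation}
Second, since $\Sigma$ has dimension two,
\begin{equation}\label{sob}
H^{1-1/l}\subset L^{2l}\quad(1\le l<\infty),\qquad H^{5/2}\subset C^1\cap W^{2,4}.
\end{equation}
Third, let $\mathcal X$ be a finite family of smooth vector fields spanning every tangent
plane of $\Sigma$. Then for every distribution $f$
\begin{equation}\label{fields}
\|f\|_{s+1}\le C\Bigl(\|f\|_s+\sum_{X\in\mathcal X}\|Xf\|_s\Bigr).
\end{equation}
Finally, if $U\subset\R^3$ is smooth and bounded, $H^2(U)$ is a Banach algebra contained in
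$C^0(\overline U)$, and the trace $H^k(U)\to H^{k-1/2}(\pa U)$, $k\geq1$, is bounded and has
a bounded right inverse.

Let $\mathcal N_\eta=\{x:\operatorname{dist}(x,\Sigma)<\eta\}$, and fix $\eta_0>0$ such that
$\mathcal N_{2\eta_0}$ is a tubular neighborhood contained in $\Om$. For $h\in C^1(\Sigma)$
with $|h|<\eta_0$, let $F^h$ be the bounded $C^1$ open set whose boundary is parametrized by
\[
p_h=\iota+h\nu ,
\]
and let $F_i^h$ be the bounded open set enclosed by $p_h(\Gamma_i)$. We write $G_i$ when
$h=0$. The Jacobian of $(x,s)\mapsto x+s\nu(x)$ is $\omega(x,s)=\det(I+sB_G(x))$. Hence
\begin{equation}\label{vol}
|F_i^h|=|G_i|\pm\int_{\Gamma_i}\int_0^{h(x)}\omega(x,s)\,ds,
\end{equation}
with a sign depending only on $i$.

By a \emph{coefficient} we mean a smooth tensor-valued function of $(x,h,\nabla h)$. The
metric $g_h$ induced by $p_h$ and the area factor $J_h$ are coefficients, and
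$J_h\,(\nu_{F^h}\circ p_h)\cdot\nu=\omega(x,h)$. The mean curvature $H(h)=H_{F^h}\circ p_h$
and its linearization have the familiar form
\begin{equation}\label{mc}
H(h)=-b^{ij}\nabla_i\nabla_jh+b_0,\qquad dH(0)\psi=-\Delta\psi-|B_G|^2\psi,
\end{equation}
where $b$ and $b_0$ are coefficients and $b(x,0,0)=g^{-1}$.

\subsection{The energy functional}

Let $\C$ be a constant elasticity tensor, that is, a self-adjoint map on $3\times3$ matrices
which vanishes on the skew ones and is positive definite on the symmetric ones. We put
$Q(\xi)=\frac12\C\xi:\xi$ and $E(u)=\frac12(Du+Du^T)$, so that $\C E(u)=\C Du$ and
$Q(E(u))=Q(Du)$. Fix a nonempty relatively open set $\pa_D\Om\subset\pa\Om$ and
$w_0\in H^{1/2}(\pa\Om;\R^3)$. The equilibrium $u_F$ is the $H^1$ weak solution of
\begin{equation}\label{lame}
\begin{cases}
\Div_{\R^3}\C E(u_F)=0&\text{in }\Om\setminus\overline F,\\
\C E(u_F)\,\mathbf n=0&\text{on }\pa F\cup(\pa\Om\setminus\pa_D\Om),\\
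u_F=w_0&\text{on }\pa_D\Om,
\end{cases}
\end{equation}
where $\mathbf n$ is the unit normal. Set
\[
\Om_G=\Om\setminus\overline G,\qquad U=\Om_G\cap\mathcal N_{\eta_0},\qquad
\cV=\{\zeta\in H^1(\Om_G;\R^3):\zeta=0\text{ on }\pa_D\Om\}.
\]
A component of the solid which does not reach $\pa_D\Om$ is unstrained. If there are such
components we delete them from $\Om_G$, and set all elastic quantities equal to zero on the
adjacent components of $\Sigma$.

We need two classical facts about the fixed set $\Om_G$. The first is Korn's inequality
$\int_{\Om_G}\C D\zeta:D\zeta\ge c\|\zeta\|_{H^1(\Om_G)}^2$ for $\zeta\in\cV$, see
\cite[Section 6.3]{Ciarlet}. The second is local regularity
\cite[Theorems 4.16 and 4.18]{McLean}: if $M\in H^j(\Om_G)$ is a matrix field and
$z\in H^1(\Om_G;\R^3)$ satisfies
\begin{equation}\label{lin}
\int_{\Om_G}\C Dz:D\zeta=\int_{\Om_G}M:D\zeta\qquad\text{for all }\zeta\in\cV,
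\end{equation}
then $\|z\|_{H^{j+1}(U)}\le C(\|M\|_{H^j(\Om_G)}+\|z\|_{H^1(\Om_G)})$. We use only two
consequences. One is that $u_G$ is smooth on $\overline U$. The other is that the unique
solution $z=SM\in\cV$ of \eqref{lin} defines a bounded operator
\begin{equation}\label{S}
S:H^2(\Om_G)\to Y:=\{v\in H^1(\Om_G;\R^3):v|_U\in H^3(U)\}.
\end{equation}

On $\Sigma$ the rows of $\C Du_G$ are tangent vectors, by \eqref{lame}. Given $\psi\in H^1$,
define $u_\psi\in\cV$ by
\begin{equation}\label{upsi}
\int_{\Om_G}\C Du_\psi:D\zeta=-\int_\Sigma\Div(\psi\,\C Du_G)\cdot\zeta
\qquad\text{for all }\zeta\in\cV.
\end{equation}
If $\zeta\in\cV\cap Y$, the right-hand side equals $\int_\Sigma\psi\,\C Du_G:D\zeta$.
Consider the symmetric bilinear form on $H^1$
\begin{equation}\label{b}
\fb(\psi,\phi)=\int_\Sigma\Bigl(\nabla\psi\cdot\nabla\phi
-\bigl(|B_G|^2+\pa_\nu Q(Du_G)\bigr)\psi\phi\Bigr)-\int_{\Om_G}\C Du_\psi:Du_\phi .
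\end{equation}
The quadratic form $\fb(\psi,\psi)$ is the second variation $\pa^2\mathcal J(G)[\psi]$ of
\cite{Bonacini,FJM3}.

\begin{definition}\label{def:stable}
A set $F$ is \emph{stationary} if $H_F-Q(E(u_F))$ is constant on each component of $\pa F$.
If $G$ is stationary, it is \emph{strictly stable} when $\fb(\psi,\psi)>0$ for all
$\psi\in H^1\setminus\{0\}$ such that $\int_{\Gamma_i}\psi=0$ for $i=1,\dots,m$.
\end{definition}

These are the notions of \cite{FJM3}, with stationarity written as an Euler--Lagrange
equation.

\section{The elastic term as a function of the boundary}\label{sec:elastic}

Fix a bounded linear extension operator
$\mathcal E:H^{5/2}(\Sigma;\R^3)\to H^3(\R^3;\R^3)$ whose values vanish outside
$\mathcal N_{\eta_0/2}$. Since $H^3(\R^3)\subset C^1$, for $p$ close to $\iota$ in $H^{5/2}$
the map
\[
\Phi=\mathrm{id}+\mathcal E(p-\iota)
\]
is a $C^1$ diffeomorphism of $\Om$ which equals $p$ on $\Sigma$. The set $F=\Phi(G)$ has
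boundary $p(\Sigma)$. It depends only on $p(\Sigma)$, because a bounded $C^1$ open set is
determined by its boundary. We define
\[
\cQ(p)=Q(Du_F)\circ p .
\]

\begin{proposition}\label{prop:analytic}
There is an open ball $\mathcal O\subset H^{5/2}(\Sigma;\R^3)$ centered at $\iota$ such that
$\cQ:\mathcal O\to H^{3/2}$ is smooth and $d^n\cQ$ is bounded on $\mathcal O$ for every
$n\ge0$.
\end{proposition}

\begin{proof}
We show that $\cQ$ is analytic at $\iota$, that is, the sum of a convergent power series of
bounded multilinear maps. This suffices, since every derivative of such a series is bounded
on any ball of radius less than the radius of convergence. Recall that compositions of
analytic maps are analytic. For a matrix $\xi$ put
\[
\mathbb B_p\,\xi=(\det D\Phi)\,\C\bigl(\xi\,(D\Phi)^{-1}\bigr)(D\Phi)^{-T}-\C\xi .
\]
As $H^2(U)$ is a Banach algebra, $(D\Phi)^{-1}$ and $\mathbb B_p$ are analytic functions of
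$p$ with values in $H^2(U)$. Moreover $\mathbb B_\iota=0$, and $\mathbb B_p$ vanishes
outside $\mathcal N_{\eta_0/2}$. By \eqref{S}, the formula $K_pv=S(\mathbb B_pDv)$ therefore
defines a bounded operator on $Y$, analytic in $p$, with $K_\iota=0$. Hence
\[
v_p=(I+K_p)^{-1}u_G=\sum_{n\ge0}(-K_p)^nu_G\in Y
\]
is analytic at $\iota$. By construction $v_p-u_G\in\cV$ and
$\int_{\Om_G}(\C+\mathbb B_p)Dv_p:D\zeta=0$ for all $\zeta\in\cV$. This is the weak form of
\eqref{lame} after the change of variables $\Phi$, so $v_p=u_F\circ\Phi$. Consequently
\begin{equation}\label{Qformula}
\cQ(p)=Q\bigl(Dv_p\,(D\Phi)^{-1}\bigr)\big|_\Sigma
\end{equation}
is the trace of an analytic function with values in $H^2(U)$.
\end{proof}

Fix $\rho_0>0$ such that $\|h\|_{5/2}<\rho_0$ implies $|h|<\eta_0/2$ and
$p_h\in\mathcal O$, and for such $h$ put
\[
q(h)=\cQ(p_h)=Q(E(u_{F^h}))\circ p_h .
\]
The next proof explains why we allowed parametrizations which are not normal graphs. It
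follows the invariance argument of \cite{EM,GP}.

\begin{theorem}\label{thm:tame}
If $h$ is smooth and $\|h\|_{5/2}<\rho_0$, then for every integer $k\ge0$
\begin{equation}\label{tame}
\|q(h)\|_{k+3/2}\le C_k\bigl(1+\|h\|_{k+5/2}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The case $k=0$ is contained in Proposition~\ref{prop:analytic}. Let $k\geq1$ and $p=p_h$.
Take $X_1,\dots,X_k\in\mathcal X$, denote their flows by $\varphi^1,\dots,\varphi^k$, and
put $\varphi_\tau=\varphi^1_{\tau_1}\circ\dots\circ\varphi^k_{\tau_k}$ for $\tau\in\R^k$.
The map $\tau\mapsto p\circ\varphi_\tau$ is smooth into $H^{5/2}$ and takes values in
$\mathcal O$ for small $\tau$. Since $p\circ\varphi_\tau$ and $p$ have the same image,
\[
\cQ(p)\circ\varphi_\tau=\cQ(p\circ\varphi_\tau).
\]
Apply $\pa_{\tau_1}\cdots\pa_{\tau_k}$ at $\tau=0$, in the sense of distributions on the
left and by the chain rule on the right. We get
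\[
X_k\cdots X_1\cQ(p)=\sum d^n\cQ(p)[X_{I_1}p,\dots,X_{I_n}p].
\]
The sum runs over the partitions $\{I_1,\dots,I_n\}$ of $\{1,\dots,k\}$, and $X_I$ is the
ordered product of the $X_i$ with $i\in I$. By Proposition~\ref{prop:analytic},
\eqref{interp} and $\sum_j|I_j|=k$, the $H^{3/2}$-norm of each summand is at most
\[
C\prod_{j=1}^n\|p\|_{|I_j|+5/2}\le C\|p\|_{5/2}^{n-1}\|p\|_{k+5/2}
\le C\bigl(1+\|h\|_{k+5/2}\bigr).
\]
The same bound holds for products of fewer than $k$ fields, and \eqref{tame} follows from
\eqref{fields}.
\end{proof}

\section{Short time existence for the flow}\label{sec:exist}

\subsection{The equation for the height function}

If $F_t=F^{h(t)}$, the normal velocity is $J_h^{-1}\omega(x,h)\,\pa_th$. The
Laplace--Beltrami operator of $g_h$ is $J_h^{-1}\Div(a\nabla\,\cdot\,)$, where
$a=J_hg_h^{-1}$ is a positive definite coefficient with $a(x,0,0)=g^{-1}$. Thus \eqref{flow}
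reads
\begin{equation}\label{eq}
\pa_th=\cF(h):=\mathcal D(h)\nabla R(h),
\end{equation}
where
\[
R(h)=H(h)-q(h),\qquad\mathcal D(h)\xi=\frac{1}{\omega(x,h)}\Div(a\,\xi).
\]
We split off the leading part by writing $\cF(h)=-\Lambda^4h+N(h)$.

\begin{lemma}\label{lem:N}
There is $\rho\in(0,\rho_0)$ such that the following holds on the open subset
$\cU=\{h\in H^3:\|h\|_{5/2}<\rho\}$ of $H^3$. The maps $R:\cU\to H^1$ and
$\cF:\cU\to H^{-1}$ are of class $C^1$, and
\begin{equation}\label{low}
\|N(h_1)-N(h_2)\|_{-1}\le\tfrac14\|h_1-h_2\|_3+C(1+\|h_2\|_3)\|h_1-h_2\|_{5/2}.
\end{equation}
Moreover, for every smooth $h\in\cU$ and every integer $k\ge0$,
\begin{equation}\label{high}
\|N(h)\|_{2k+1}\le\tfrac14\|h\|_{2k+5}+C_k .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} By \eqref{mc} we have $\nabla R(h)=-b^{ij}\nabla\nabla_i\nabla_jh+Z(h)$,
where $Z(h)+\nabla q(h)$ is a polynomial of degree at most two in $\nabla^2h$ with
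coefficients as in Section~\ref{sec:prelim}. Hence $N(h)=\mathcal A(h)h+\mathcal B(h)$, with
\[
\mathcal A(h)w=\Delta^2w-\mathcal D(h)\bigl(b^{ij}\nabla\nabla_i\nabla_jw\bigr),\qquad
\mathcal B(h)=h-2\Delta h+\mathcal D(h)Z(h).
\]
By \eqref{sob} and Proposition~\ref{prop:analytic}, the following functions of $h$ are of
class $C^1$, and bounded together with their derivatives, on the ball
$\{\|h\|_{5/2}<\rho_0\}$ of $H^{5/2}$: every coefficient, with values in $C^0(\Sigma)$; the
function $1/\omega(x,h)$, with values in $C^1(\Sigma)$; and $R(h)$ and $Z(h)$, with values
in $L^2$. Since $C^1$ functions act on $H^{-1}$ by multiplication, the same is true of
\[
\mathcal D(h)\in\mathcal L(L^2,H^{-1}),\qquad \mathcal A(h)\in\mathcal L(H^3,H^{-1}),\qquad
\mathcal B(h)\in H^{-1}.
\]
This proves the asserted regularity of $R$ and $\cF$. As $\mathcal A(0)=0$, for small $\rho$
we obtain \eqref{low} from
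\[
N(h_1)-N(h_2)=\mathcal A(h_1)(h_1-h_2)+\bigl(\mathcal A(h_1)-\mathcal A(h_2)\bigr)h_2
+\mathcal B(h_1)-\mathcal B(h_2).
\]

\smallskip
\noindent\textbf{Step 2.} Let $h$ be smooth with $\|h\|_{5/2}<\rho_0$, and put
$W=(\nabla h,q(h))$. By Theorem~\ref{thm:tame}, for every integer $n\geq3$,
\[
\|W\|_{3/2}\le C,\qquad\|W\|_{n-1/2}\le C(1+\|h\|_{n+1/2}).
\]
Let $P_n$ stand for any finite sum of contractions of a coefficient with a product
\[
\nabla^{j_1}W\otimes\dots\otimes\nabla^{j_l}W,\qquad
l\ge0,\quad1\le j_i\le n-1,\quad j_1+\dots+j_l\le n .
\]
We claim that
\begin{equation}\label{Pn}
\|P_n\|_0\le C(1+\|h\|_{n+1/2}).
\end{equation}
The coefficients are bounded, so this is clear for the terms with $l\le1$. If $l\ge2$, the
numbers $s_i=j_i+1-1/l$ lie in $[\frac32,n-\frac12]$, because $1\le j_i\le n-l+1$. By
H\"older's inequality, \eqref{sob} and \eqref{interp}, the $L^2$-norm of the product is at
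most
\[
\prod_{i=1}^l\|\nabla^{j_i}W\|_{L^{2l}}\le C\prod_{i=1}^l\|W\|_{s_i}
\le C\|W\|_{n-1/2}^\theta,\qquad
\theta=\sum_{i=1}^l\frac{s_i-\frac32}{n-2}\le\frac{n-1-\frac l2}{n-2}\le1 .
\]
This proves \eqref{Pn}.

Expanding the divergence in Step 1 gives $N(h)=A\cdot\nabla^4h+P_3$, where $A$ is a
coefficient with $A(x,0,0)=0$. The derivative of a $P_n$ is a $P_{n+1}$, and commuting
covariant derivatives of $h$ produces only linear terms of lower order. So the Leibniz rule
gives
\[
\Lambda^{2k}N(h)=P_{2k+4},\qquad
\nabla\Lambda^{2k}N(h)=A\cdot\nabla^5(\Lambda^{2k}h)+P_{2k+4}.
\]
Now $\|A\cdot\nabla^5f\|_0\le C_*\|h\|_{5/2}\|f\|_5$ for every $f$, and $C_*$ does not
involve $k$. Taking $f=\Lambda^{2k}h$ and using \eqref{Pn}, we find
\[
\|N(h)\|_{2k+1}\le C_*\|h\|_{5/2}\|h\|_{2k+5}+C_k(1+\|h\|_{2k+9/2}).
\]
Choose $\rho\le1/(8C_*)$. Then \eqref{high} follows by interpolating the last norm between
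$\|h\|_{2k+5}$ and $\|h\|_0\le\rho$.
\end{proof}

By Young's inequality, \eqref{high} implies that for smooth $h\in\cU$, with new constants
$C_k$,
\begin{equation}\label{coerc}
2(\cF(h),h)_{2k+3}\le-\|h\|_{2k+5}^2+C_k,\qquad
\|\cF(h)\|_{2k+1}\le2\|h\|_{2k+5}+C_k .
\end{equation}

\subsection{Existence and uniqueness}

A \emph{solution} of \eqref{flow} on $[0,T]$ is a function
\[
h\in H^1(0,T;H^1)\cap L^\infty(0,T;H^3),\qquad|h|<\eta_0,
\]
which satisfies \eqref{eq} weakly for almost every $t$. By \eqref{interp} it belongs to
$C([0,T];H^{5/2})$. We shall use the equation only at times when $h(t)\in\cU$, and then it
is an identity in $H^{-1}$.

\begin{theorem}\label{thm:exist}
For all $K_0,\delta_0>0$ there are $T,\e_1\in(0,1)$ such that, if $\|h_0\|_3\le K_0$ and
$\|h_0\|_0<\e_1$, then \eqref{flow} has a unique solution on $[0,T]$ with $h(0)=h_0$. It
belongs to $C([0,T];H^3)$ and to $C^1((0,T];H^k)$ for every $k$. Moreover
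$\sup_{0\le t\le T}\|h(t)\|_0<\delta_0$ and, for every integer $k\ge0$,
\begin{equation}\label{smoothing}
\sup_{0<t\le T}t^k\|h(t)\|_{2k+3}^2+\int_0^Tt^k\|h(t)\|_{2k+5}^2\,dt\le C_k(1+K_0^2).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{(Approximation)} Let $\Pi_n$ be the projection onto the span of the
first $n$ eigenfunctions of $\Delta$; it is orthogonal in every $H^s$. If $\e_1$ is small,
then $\Pi_nh_0\in\cU$ by \eqref{interp}. Let $h_n$ be the maximal solution in $\cU$ of the
ordinary differential equation
\[
\pa_th_n=\Pi_n\cF(h_n),\qquad h_n(0)=\Pi_nh_0 .
\]
Since $h_n(t)$ is smooth, \eqref{coerc} gives
\begin{equation}\label{energy}
\frac d{dt}\|h_n\|_{2k+3}^2+\|h_n\|_{2k+5}^2\le C_k,\qquad
\|\pa_th_n\|_1\le2\|h_n\|_5+C_0 .
\end{equation}
Taking $k=0$ we find $M=M(K_0)$ such that, for all $t\le1$ at which $h_n$ is defined,
\begin{equation}\label{M}
\|h_n(t)\|_3^2+\int_0^t\|\pa_th_n\|_1^2\,ds\le M^2 .
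\end{equation}
It follows that
\[
\|h_n(t)\|_0\le\e_1+M\sqrt t,\qquad\|h_n(t)\|_{5/2}\le(\e_1+M\sqrt t)^{1/6}M^{5/6}.
\]
Choose $\e_1$ and $T$ so that for $t\le T$ these bounds are at most $\delta_0/2$ and
$\rho/2$, respectively. Then every $h_n$ is defined on $[0,T]$.

For $k=0$, the estimate \eqref{smoothing} for $h_n$ follows by integrating \eqref{energy}.
For $k\ge1$ it follows by induction, on integrating
\[
\frac d{dt}\bigl(t^k\|h_n\|_{2k+3}^2\bigr)+t^k\|h_n\|_{2k+5}^2
\le k\,t^{k-1}\|h_n\|_{2(k-1)+5}^2+C_k .
\]

\smallskip
\noindent\textbf{Step 2.} \emph{(Passage to the limit)} By \eqref{M}, \eqref{interp} and the
Arzel\`a--Ascoli theorem, a subsequence of $h_n$ converges in $C([0,T];H^{5/2})$. The limit
$h$ satisfies $h(0)=h_0$, $\|h\|_0\le\delta_0/2$ and $\|h\|_{5/2}\le\rho/2$, as well as
\eqref{smoothing} and \eqref{M} by lower semicontinuity. By \eqref{smoothing} and
\eqref{interp}, the convergence also holds in $C([t_0,T];H^k)$ for all $t_0>0$ and all $k$.
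Hence $\cF(h_n)\to\cF(h)$ in $C([t_0,T];H^{-1})$ by \eqref{low}, and $h$ is a solution.

On $(0,T]$ the function $\pa_th=\cF(h)$ is continuous in $H^{-1}$ and, by \eqref{coerc},
locally bounded in every $H^k$. It is therefore continuous in every $H^k$. Finally,
$h\in H^1(0,T;H^1)\cap L^2(0,T;H^5)\subset C([0,T];H^3)$.

\smallskip
\noindent\textbf{Step 3.} \emph{(Uniqueness)} Let $h_1,h_2$ be any two solutions with values
in $\cU$, and let $w=h_1-h_2$. By \eqref{low}, \eqref{interp} and Young's inequality,
\begin{equation}\label{gronwall}
\frac12\frac d{dt}\|w\|_1^2\le-\|w\|_3^2+\|N(h_1)-N(h_2)\|_{-1}\|w\|_3\le C\|w\|_1^2,
\end{equation}
where $C$ depends on $\sup_t\|h_2(t)\|_3$. By Gronwall's lemma, any solution starting from
$h_0$ agrees with $h$ as long as it remains in $\cU$. It is continuous in $H^{5/2}$, and
$\|h\|_{5/2}\le\rho/2$, so it cannot leave $\cU$. This proves uniqueness on $[0,T]$ and on
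every shorter interval.
\end{proof}

\section{Asymptotic stability}\label{sec:stab}

In this section $G$ is stationary and strictly stable. We say that two height functions
$h_1$ and $h_2$ \emph{have the same volumes} if $|F_i^{h_1}|=|F_i^{h_2}|$ for $i=1,\dots,m$.

\begin{theorem}\label{thm:stab}
There are $\sigma,\delta,c>0$ such that, if $\|h_0\|_3\le\delta$, the solution $h$ of
\eqref{flow} starting from $h_0$ exists for all $t>0$. There is exactly one $h_\infty$ with
$\|h_\infty\|_3\le\sigma$ which has the same volumes as $h_0$ and for which
$F_\infty=F^{h_\infty}$ is stationary. It is smooth, and for every $k$
\begin{equation}\label{decay}
\|h(t)-h_\infty\|_{C^k(\Sigma)}\le C_ke^{-ct}\qquad\text{for }t\ge1 .
\end{equation}
For $t\ge1$ the surface $\pa F_t$ is also the normal graph over $\pa F_\infty$ of a function
$\tilde h(t)$ with $\|\tilde h(t)\|_{C^k(\pa F_\infty)}\le C_ke^{-ct}$. If
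$|F_i^{h_0}|=|G_i|$ for all $i$, then $F_\infty=G$.
\end{theorem}

We first identify the linearized equation. By \eqref{mc}, the operator $L=dR(0):H^3\to H^1$
is
\begin{equation}\label{L}
L\psi=-\Delta\psi-|B_G|^2\psi-dq(0)\psi,\qquad
dq(0)\in\mathcal L(H^{5/2},H^{3/2}).
\end{equation}
Stationarity means that $\nabla R(0)=0$. Hence $\cF(0)=0$ and $d\cF(0)=\Delta L$. The next
lemma is the usual shape derivative computation, see \cite{Bonacini}.

\begin{lemma}\label{lem:L}
For $\psi\in H^3$ and $\phi\in H^1$ we have $\int_\Sigma\phi\,L\psi=\fb(\psi,\phi)$.
\end{lemma}

\begin{proof}
By density we may take $\psi$ and $\phi$ smooth. Put $u=u_G$, $\Psi=\mathcal E(\psi\nu)$ and
$\Phi_s=\mathrm{id}+s\Psi$. Let $v_s\in Y$ be the function $v_p$ of the proof of
Proposition~\ref{prop:analytic} for $p=\iota+s\psi\nu$, and let
$\dot u=\pa_sv_s|_{s=0}-Du\,\Psi\in\cV\cap Y$. Then
\begin{equation}\label{dot}
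\pa_s\bigl(Dv_s(D\Phi_s)^{-1}\bigr)\big|_{s=0}=D\dot u+(\Psi\cdot D)Du .
\end{equation}
Let $\zeta\in H^1(\Om;\R^3)$ vanish on $\pa_D\Om$ and be smooth in $\mathcal N_{\eta_0}$.
Testing \eqref{lame} for $F=\Phi_s(G)$ with $\zeta$ and changing variables gives
\[
\int_{\Om_G}\C\bigl(Dv_s(D\Phi_s)^{-1}\bigr):(D\zeta\circ\Phi_s)\,\det D\Phi_s=0 .
\]
We differentiate at $s=0$. Since the outer normal of $\Om_G$ on $\Sigma$ is $-\nu$, we get
\[
\int_{\Om_G}\C D\dot u:D\zeta=-\int_{\Om_G}\Div_{\R^3}\bigl((\C Du:D\zeta)\Psi\bigr)
=\int_\Sigma\psi\,\C Du:D\zeta .
\]
The restrictions of such $\zeta$ are dense in $\cV$, so $\dot u=u_\psi$. By \eqref{Qformula}
and \eqref{dot},
\[
dq(0)\psi=\C Du:Du_\psi+\psi\,\pa_\nu Q(Du)\qquad\text{on }\Sigma.
\]
Finally, the equation \eqref{upsi} for $u_\phi$, tested with $u_\psi$, gives
$\int_\Sigma\phi\,\C Du:Du_\psi=\int_{\Om_G}\C Du_\phi:Du_\psi$. The claim now follows from
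\eqref{L} and \eqref{b}.
\end{proof}

Solutions with values in $\cU$ preserve the volumes. Indeed, by \eqref{vol} and \eqref{eq},
\[
\pm\frac d{dt}|F_i^{h(t)}|=\int_{\Gamma_i}\omega(x,h)\,\pa_th
=\int_{\Gamma_i}\Div(a\nabla R(h))=0 .
\]

\begin{proposition}\label{prop:contr}
There are $\sigma\in(0,\rho)$ and $c,C>0$ such that any two solutions $h_1,h_2$ on an
interval $[0,T']$, having the same volumes and with $\|h_1(t)\|_3,\|h_2(t)\|_3\le\sigma$ for
all $t$, satisfy
\[
\|h_1(t)-h_2(t)\|_1\le Ce^{-ct}\|h_1(0)-h_2(0)\|_1\qquad\text{for }0\le t\le T'.
\]
\end{proposition}

\begin{proof}
Let $w=h_1-h_2$. Since $\omega(x,0)=1$, the equality of the volumes and \eqref{vol} give
\begin{equation}\label{mean}
\Bigl|\int_{\Gamma_i}w\Bigr|
=\Bigl|\int_{\Gamma_i}\int_{h_2}^{h_1}(1-\omega(x,s))\,ds\Bigr|\le C\sigma\|w\|_0,
\qquad i=1,\dots,m.
\end{equation}
We claim that, for small $\sigma$, every $w\in H^3$ whose integrals obey this bound
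satisfies
\begin{equation}\label{gap}
c\|w\|_1^2\le\fb(w,w),\qquad\|w\|_3\le C\|\nabla Lw\|_0 ,
\end{equation}
with constants independent of $\sigma$.

By \eqref{upsi} and the trace theorem, $\|u_w\|_{H^1(\Om_G)}\le C\|w\|_{1/2}$. Hence
$\fb(w,w)=\|w\|_1^2+\kappa(w)$, where the quadratic form $\kappa$ is continuous on
$H^{1/2}$. If the first inequality in \eqref{gap} failed, there would be $w_n$ with
$\|w_n\|_1=1$, $\int_{\Gamma_i}w_n\to0$ and $\limsup\fb(w_n,w_n)\le0$. A subsequence
converges weakly in $H^1$ and strongly in $H^{1/2}$ to some $\psi$, which has zero mean on
each $\Gamma_i$ and satisfies $\fb(\psi,\psi)\le1+\kappa(\psi)\le0$. Strict stability forces
$\psi=0$, and then $1\le0$, a contradiction.

For the second inequality, let $\ell$ be equal on each $\Gamma_i$ to the mean of $Lw$ there.
Lemma~\ref{lem:L} with $\phi=\chi_{\Gamma_i}$ shows that $|\ell|\le C\|w\|_1$. By
Poincar\'e's inequality and \eqref{mean},
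\[
c\|w\|_1^2\le\int_\Sigma w\,(Lw-\ell)+\int_\Sigma w\,\ell
\le C\|w\|_1\|\nabla Lw\|_0+C\sigma\|w\|_1^2 .
\]
Thus $\|w\|_1\le C\|\nabla Lw\|_0$, and so also $\|Lw\|_1\le C\|\nabla Lw\|_0$. On the other
hand, by \eqref{L} and \eqref{interp},
\[
\|w\|_3\le\|Lw\|_1+C\|w\|_{5/2}\le\|Lw\|_1+\tfrac12\|w\|_3+C\|w\|_1 .
\]
This proves \eqref{gap}.

We return to $w=h_1-h_2$. Since $\cF$ is $C^1$ and $d\cF(0)=\Delta L$, we have
$\|\pa_tw-\Delta Lw\|_{-1}\le\e(\sigma)\|w\|_3$, where $\e(\sigma)\to0$ as $\sigma\to0$. By
Lemma~\ref{lem:L} and \eqref{gap}, for small $\sigma$ and almost every $t$,
\[
\frac12\frac d{dt}\fb(w,w)=\int_\Sigma Lw\,\pa_tw
\le-\|\nabla Lw\|_0^2+C\e(\sigma)\|w\|_3^2\le-c\,\fb(w,w).
\]
We conclude by Gronwall's lemma, as $\fb(w,w)$ is comparable to $\|w\|_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $T$ and $\e_1$ be given by Theorem~\ref{thm:exist} for $K_0=\delta_0=1$. Let
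$\sigma<\e_1$ be as in Proposition~\ref{prop:contr}, and let $\delta<\sigma$. Denote by
$[0,T^*)$ the maximal interval on which the solution exists and satisfies
$\|h(t)\|_3<\sigma$. Theorem~\ref{thm:exist} can be applied with any $t<T^*$ as initial
time. The constants below do not depend on $\delta$ or $T^*$.

\smallskip
\noindent\textbf{Step 1.} \emph{(Global existence)} Comparing $h$ with the zero solution in
\eqref{gronwall}, we get $\|h(\tau)\|_1\le C\delta$ whenever $\tau\le1$ and $\tau<T^*$. For
such $\tau$ and for $t+\tau<T^*$, Proposition~\ref{prop:contr} applied to $h(\cdot+\tau)$
and $h$ gives $\|h(t+\tau)-h(t)\|_1\le C\delta e^{-ct}$. Summing a geometric series, we
obtain
\begin{equation}\label{cauchy}
\|h(t')-h(t)\|_1\le C\delta e^{-ct}\qquad\text{for }0\le t\le t'<T^*.
\end{equation}
In particular $\|h\|_1\le C\delta$ on $[0,T^*)$. So the continuous function $y=\|h\|_3^2$
satisfies $y\le\|h\|_1\|h\|_5\le C\delta\|h\|_5$, and \eqref{coerc} yields
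\[
y'\le C_0-\Bigl(\frac{y}{C\delta}\Bigr)^2\quad\text{on }(0,T^*),\qquad y(0)\le\delta^2 .
\]
Therefore $y\le\max\{\delta^2,C\sqrt{C_0}\,\delta\}$, which is at most $\sigma^2/4$ if
$\delta$ is small. If $T^*$ were finite, Theorem~\ref{thm:exist} would extend $h$ beyond
$T^*$, continuously in $H^3$, against the maximality of $T^*$. Thus $T^*=\infty$.

\smallskip
\noindent\textbf{Step 2.} \emph{(Convergence)} By \eqref{cauchy}, $h(t)$ converges in $H^1$
to some $h_\infty$. The estimate \eqref{smoothing}, with initial time $t-T$, gives
$\|h(t)\|_k\le C_k$ for all $t\ge1$ and all $k$. Hence $h_\infty$ is smooth, and
interpolating between $H^1$ and $H^{2k-1}$ we get
\begin{equation}\label{final}
\|h_\infty\|_k\le C_k\sqrt\delta,\qquad
\|h(t)-h_\infty\|_k\le C_k\sqrt\delta\,e^{-ct/2}\qquad\text{for }t\ge1 .
\end{equation}
This gives \eqref{decay}, after renaming $c$. The limit has the same volumes as $h_0$ and
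satisfies $\|h_\infty\|_3\le\sigma$. Moreover, in $H^{-1}$,
\[
\cF(h_\infty)=\lim_{t\to\infty}\int_t^{t+1}\cF(h(s))\,ds
=\lim_{t\to\infty}\bigl(h(t+1)-h(t)\bigr)=0 .
\]
Testing with $\omega(x,h_\infty)R(h_\infty)$ gives $\nabla R(h_\infty)=0$, so $F_\infty$ is
stationary. Stationary sets are constant solutions, so the uniqueness of $h_\infty$ follows
from Proposition~\ref{prop:contr}. In particular $h_\infty=0$ if $|F_i^{h_0}|=|G_i|$ for
all $i$.

It remains to change the reference surface. By \eqref{final}, for small $\delta$ the signed
distance $d_\infty$ from $\pa F_\infty$ and the projection $\pi_\infty$ onto $\pa F_\infty$
are smooth in a fixed neighborhood of $\Sigma$, which contains $\pa F_t$ for $t\geq1$. For
these $t$ the map $\Theta_t=\pi_\infty\circ p_{h(t)}$ is $C^1$-close to $p_{h_\infty}$ and
bounded in every $C^k$. It is thus a diffeomorphism from $\Sigma$ onto $\pa F_\infty$, and
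its inverse is bounded in every $C^k$. Consequently $\pa F_t$ is the normal graph over
$\pa F_\infty$ of
\[
\tilde h(t)=\bigl(d_\infty\circ p_{h(t)}-d_\infty\circ p_{h_\infty}\bigr)\circ\Theta_t^{-1},
\]
where we used that $d_\infty\circ p_{h_\infty}=0$. The bound on $\tilde h$ now follows from
\eqref{decay}.
\end{proof}

\end{document}
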